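\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{|\nabla|^{1/2}}
\newcommand{\Hh}{\dot{H}_x^{1/2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The $\dot H^{1/2}$-critical NLS without concentration compactness]
{The defocusing $\dot{H}^{1/2}$-critical NLS\\ without concentration compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of Murphy's theorem that $\dot H^{1/2}$-bounded solutions of the defocusing $\dot H^{1/2}$-critical nonlinear Schr\"odinger equation in dimensions $d\geq5$ are global and scatter. The concentration-compactness method is replaced by an interaction Morawetz inequality on short time intervals and the pigeonhole principle. The proof works for all $d\geq3$ and bounds the scattering size by the exponential of a power of the critical norm.
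\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{nls}
\left\{\begin{array}{l}
(i\partial_t+\Delta)u=F(u):=|u|^pu,\qquad p=\frac4{d-1},\\
u(0)=u_0,
\end{array}\right.
\end{equation}
for a complex-valued function $u$ on $\R_t\times\R_x^d$, $d\geq3$. The equation and the $\Hh$-norm are both invariant under the scaling $u(t,x)\mapsto\lambda^{\frac{d-1}2}u(\lambda^2t,\lambda x)$.

Kenig and Merle \cite{KM} showed for $d=3$ that a bound on this norm implies global existence and scattering. Murphy obtained the same conclusion for $d=4$ in \cite{M2} and for $d\geq5$ in \cite{M}, and Yu \cite{Yu} treated the two-dimensional equation. These proofs, which are the only ones known to us, construct a minimal counterexample and then rule it out. They give no explicit bound. Here we estimate the solution directly.

We use the same notion of solution as \cite{M}.

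\begin{definition}[Solution]
A \emph{solution} on an interval $I$ is a function $u\in C(I;\Hh)$ that lies in $L_{t,x}^{2(d+2)/(d-1)}(J\times\R^d)$ for each compact $J\subset I$ and satisfies
$$u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t_0,t\in I).$$
It has \emph{maximal lifespan} if no solution on a larger interval extends it, and it is \emph{global} if $I=\R$.
\end{definition}

\begin{definition}[Scattering]
The \emph{scattering size} of $u$ on $J$ is
$$S_J(u):=\int_J\int_{\R^d}|u|^{\frac{2(d+2)}{d-1}}\,dx\,dt.$$
A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ has limits in $\Hh$ as $t\to\pm\infty$.
\end{definition}

The following theorem contains the main results of \cite{M} and \cite{KM}.

\begin{theorem}\label{main}
Let $d\geq3$ and $E\geq2$. Suppose that $u:I\times\R^d\to\C$ is a maximal-lifespan solution of \eqref{nls} with
\begin{equation}\label{E}
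\sup_t\norm{u(t)}_{\Hh}\leq E.
\end{equation}
Then $I=\R$, $u$ scatters, and $S_\R(u)\leq\exp(E^{C})$ for some $C=C(d)$.
\end{theorem}

The proof needs no profile decomposition, stability theory, or almost periodic solutions, and it does not distinguish finite-time from infinite-time blowup. The only results quoted without proof are textbook inequalities; see Section~\ref{S:lemmas}.

The local theory is a contraction argument in the style of \cite{CaW, Kato}. We run it in the derivative-free norm
$$\norm{u}_{X(J)}:=\norm{u}_{L_t^{q}L_x^{p+2}(J\times\R^d)},\qquad q:=2(p+2)=\tfrac{4(d+1)}{d-1},$$
which is taken from \cite{M} (see also \cite{HR}). The Strichartz norm $\dot S^{1/2}$ is defined in Section~\ref{S:strichartz}.

\begin{theorem}[Local theory]\label{local}
There is $\eta=\eta(d)>0$ with the following properties.

$(i)$ If $t_0\in J$, $f\in\Hh$, and $\norm{e^{i(t-t_0)\Delta}f}_{X(J)}\leq2\eta$, then there is exactly one solution on $J$ with $u(t_0)=f$, and
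\begin{equation}\label{local bound}
\norm{u}_{\dot S^{1/2}(J)}+\norm{\half F(u)}_{L_t^2L_x^{\frac{2d}{d+2}}(J\times\R^d)}\lesssim\norm{f}_{\Hh}.
\end{equation}

$(ii)$ The left side of \eqref{local bound} is finite for every solution in $X(J)$, and in particular for every solution on a compact interval $J$.

$(iii)$ A maximal-lifespan solution $u:I\times\R^d\to\C$ that belongs to $X(I)$ is global and scatters.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{main}}

The quantity
$$m_N(t):=N\int_{|\xi|>N}|\wh u(t,\xi)|^2\,d\xi$$
is a scale-invariant measure of the mass above frequency $N$. By Fubini and \eqref{E},
\begin{equation}\label{fubini}
\int_0^\infty m_N(t)\,\frac{dN}N=\norm{u(t)}_{\Hh}^2\leq E^2.
\end{equation}
So at any given time, every sufficiently long range of frequencies contains an $N$ for which $m_N$ is small. In Section~\ref{S:reduction} this observation reduces Theorem~\ref{main} to the following statement.

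\begin{proposition}[Short-time estimate]\label{short}
Let $\delta=E^{-C_0}$ with $C_0=C_0(d)$ sufficiently large. Let $u$ be a solution on $[t_-,T]$ obeying \eqref{E}, and let $N>0$ be such that $J:=[T-\delta N^{-2},T]\subset[t_-,T]$. If
$$m_N(T)\leq\delta\quad\text{and}\quad\norm{e^{i(t-t_-)\Delta}u(t_-)}_{X(J)}\leq\eta,$$
then $S_{[T-\delta^2N^{-2},\,T]}(u)\lesssim E^{\frac{2(d+2)}{d-1}}$.
\end{proposition}

We prove this in Section~\ref{S:short} by finding a time $\tau$ shortly before $T$ at which Theorem~\ref{local}$(i)$ applies. In the Duhamel formula for $u(\tau)$, the distant past is controlled by dispersion. The recent past is controlled by the next result, which is proved in Section~\ref{S:morawetz} and is the only place where the defocusing sign is used.

\begin{proposition}[Short-time interaction Morawetz inequality]\label{morawetz}
Let $0<\delta\leq1$, and let $u$ be a solution on $[-\delta,0]$ obeying \eqref{E} and $m_1(0)\leq\delta$. Let $w(t)=e^{it\Delta}w_0$, where $\wh{w_0}=1_{\{|\xi|\leq1\}}\wh u(0)$. Then for some $C=C(d)$,
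$$\frac1\delta\int_{-\delta}^0\norm{u(t)-w(t)}_{L_x^{\frac{2d}{d-1}}}^{6d}\,dt\leq E^{C}\delta.$$
\end{proposition}

The interaction Morawetz inequality is due to Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}; for higher dimensions see \cite{TVZ}. Versions with the low frequencies removed originate in \cite{CKSTT2}, and were used at non-conserved regularity in \cite{M2, LX}. Those works need the inequality on arbitrarily long time intervals, where the truncation errors are hard to control. We need it only on an interval shorter than the time scale of the cutoff. There the errors are bounded by H\"older's inequality.

Several other ideas are borrowed. The closest precedent for the overall scheme is Tao's version \cite{Tao2} of Bourgain's argument \cite{B2} for the radial energy-critical equation, which also gives an exponential bound (see \cite{Bulut} for a supercritical adaptation). From \cite{Tao2} we take the use of two free waves, one from each end of the time interval. The splitting of the Duhamel integral into distant and recent past is classical \cite{LS, Tao1}. Dodson and Murphy \cite{DM} combined it with an interaction Morawetz inequality to avoid concentration compactness for $H^1$ solutions of the focusing version of \eqref{nls}. Splitting the data in frequency and pigeonholing over frequencies are familiar from \cite{B1} and \cite{CKSTT2}, respectively. The time $\tau$ is chosen as in F.~Riesz's rising sun lemma. A bound like \eqref{recent} below, which controls a Besov norm of a Duhamel integral by one-sided time averages, appears for almost periodic solutions in Liu and Xu \cite[Lemma~3.4]{LX}, who build on Su and Zhao \cite{SZ}.

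Among related recent results, Wang \cite{Wang} gives a direct proof of scattering for the two-dimensional mass-critical equation by a different method, and \cite{CSSWZ} removes the hypothesis \eqref{E} for radial data when $d=3$. We use neither result.

\section{Notation and useful lemmas}\label{S:lemmas}

\subsection{Some notation}
Constants implicit in $\lesssim$ depend only on $d$. We always have $E\geq2$, and $A\lesssim_EA'$ means that $A\leq E^{C}A'$ for some $C=C(d)$. We abbreviate $\norm{f}_r=\norm{f}_{L_x^r(\R^d)}$ and set
$$r_k:=\tfrac{2d}{d-k},\qquad r_k'=\tfrac{2d}{d+k}\qquad(k=1,2,3),$$
with $r_3=\infty$ if $d=3$. Sobolev embedding reads $\norm{f}_{r_1}\lesssim\norm{f}_{\Hh}$. Since $(p+1)r_3'=\frac{dp}2=r_1$, we have
\begin{equation}\label{F}
\norm{F(f)}_{r_3'}=\norm{f}_{r_1}^{p+1},\qquad
\norm{F(f)-F(g)}_{r_2'}\lesssim\big(\norm{f}_{r_1}+\norm{g}_{r_1}\big)^p\norm{f-g}_{r_2}.
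\end{equation}
Applying H\"older in two ways to the inner integral of $\norm{u}_{X(J)}^q=\int_J(\int|u|^{p+2}dx)^2dt$ gives
\begin{align}
\norm{u}_{X(J)}^q&\leq\sup_{t\in J}\norm{u(t)}_{r_1}^{r_1}\;S_J(u),\label{X1}\\
\norm{u}_{X(J)}^q&\leq\sup_{t\in J}\norm{u(t)}_{r_1}^{2(p+1)}\int_J\norm{u(t)}_{r_3}^2\,dt.\label{X2}
\end{align}

\subsection{Basic harmonic analysis}
Fix $\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball. Let $P_{\leq K}$ be the Fourier multiplier with symbol $\chi(\xi/K)$, and let $P_{>K}=1-P_{\leq K}$. Bernstein's inequalities state that $P_{\leq K}$ is bounded on $L^r$ uniformly in $K$, that it maps $L^r$ to $W^{n,b}$ for all $n$ and $1\leq r\leq b\leq\infty$, and that
\begin{equation}\label{bernstein}
K^{-1/2}\norm{\nabla P_{\leq K}f}_r+K^{1/2}\norm{P_{>K}f}_r\lesssim\norm{\half f}_r\qquad(1<r<\infty).
\end{equation}
By density, the left side of \eqref{bernstein} tends to $0$ as $K\to\infty$ whenever the right side is finite.

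\begin{lemma}[Fractional chain rule, \cite{ChW}]\label{chain}
If $1<r,a,b<\infty$ and $\frac1r=\frac1a+\frac1b$, then $\norm{\half F(f)}_r\lesssim\norm{|f|^p}_a\norm{\half f}_b$.
\end{lemma}

We write the norm of the Besov space $\dot B^{-(d-1)/2}_{\infty,\infty}$ in terms of the heat flow:
$$\norm{f}_B:=\sup_{\sigma>0}\sigma^{\frac{d-1}4}\norm{e^{\sigma\Delta}f}_\infty.$$

\begin{lemma}[Refined Sobolev inequality, \cite{GMO, BCD}]\label{refined}
For $f\in\Hh$,
$$\norm{f}_{r_1}^d\lesssim\norm{f}_{\Hh}^{d-1}\norm{f}_B.$$
\end{lemma}

\subsection{Dispersive and Strichartz estimates}\label{S:strichartz}
The dispersive estimate is
\begin{equation}\label{dispersive}
\norm{e^{it\Delta}f}_r\lesssim|t|^{-(\frac d2-\frac dr)}\norm{f}_{r'}\qquad(2\leq r\leq\infty).
\end{equation}
For $\zeta=\sigma+it$ with $\sigma>0$, the kernel of $e^{\zeta\Delta}$ has modulus $(4\pi|\zeta|)^{-d/2}e^{-\sigma|x|^2/(4|\zeta|^2)}$. Its $L^{r_k}$-norm is a constant times $|\zeta|^{-k/2}\sigma^{-(d-k)/4}$, so H\"older gives
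\begin{equation}\label{heat}
\sigma^{\frac{d-1}4}\norm{e^{\sigma\Delta}e^{it\Delta}f}_\infty\lesssim\frac{\sigma^{(k-1)/4}}{(\sigma+|t|)^{k/2}}\norm{f}_{r_k'}\qquad(k=1,2,3).
\end{equation}

Let $\norm{u}_{\dot S^{1/2}(J)}$ be the supremum of $\norm{\half u}_{L_t^aL_x^b(J\times\R^d)}$ over all $2\leq a\leq\infty$ with $\frac2a+\frac db=\frac d2$. By Sobolev embedding, it controls the norms of $u$ in $X$, $L_{t,x}^{2(d+2)/(d-1)}$, and $L_t^4L_x^{r_2}$.

\begin{lemma}[Strichartz estimates, \cite{GV, KT, Str}]
Let $t_0\in J$ and $u(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$. Then
$$\norm{u}_{\dot S^{1/2}(J)}\lesssim\norm{f}_{\Hh}+\norm{\half G}_{L_t^2L_x^{r_2'}(J\times\R^d)},$$
and $u\in C(J;\Hh)$ when the right side is finite.
\end{lemma}

\section{Local theory}

We include the standard argument to keep the note self-contained.

\begin{proof}[Proof of Theorem \ref{local}]
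For $r=p+2$ the decay rate in \eqref{dispersive} is $\frac d{d+1}=1-\frac pq$. Hence H\"older and Hardy--Littlewood--Sobolev yield
\begin{equation}\label{contraction}
\Big\|\int_{t_0}^te^{i(t-s)\Delta}[F(u)-F(\tilde u)](s)\,ds\Big\|_X\lesssim\big(\norm{u}_X+\norm{\tilde u}_X\big)^p\norm{u-\tilde u}_X.
\end{equation}
Lemma~\ref{chain} and H\"older yield
\begin{equation}\label{derivative}
\norm{\half F(u)}_{L_t^2L_x^{r_2'}}\lesssim\norm{u}_X^p\norm{\half u}_{L_t^{\frac{2(d+1)}{d-1}}L_x^{\frac{2d(d+1)}{d^2-d+2}}}\leq\norm{u}_X^p\norm{u}_{\dot S^{1/2}}.
\end{equation}

$(i)$ The set $\{u:\norm{u}_{X(J)}\leq4\eta,\ \norm{u}_{\dot S^{1/2}(J)}\leq C\norm{f}_{\Hh}\}$ is closed in $X(J)$, by weak lower semicontinuity of norms. Take $C=C(d)$ large and $\eta=\eta(d)$ small. By \eqref{contraction}, \eqref{derivative}, and Strichartz, the Duhamel map preserves this set and is a contraction in the $X$-norm. Its fixed point is a solution obeying \eqref{local bound}. For uniqueness, note that every solution lies in $X$ on compact intervals, by \eqref{X1}. So the set of times at which two solutions agree is open, by \eqref{contraction}, and it is closed by continuity.

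$(ii)$ Split $J$ into finitely many intervals on which $\norm{u}_X\leq\eta$. If $t_0$ lies in one of them, then on that interval $\norm{e^{i(t-t_0)\Delta}u(t_0)}_X\leq2\eta$, by \eqref{contraction} with $\tilde u=0$. Now apply $(i)$.

$(iii)$ By $(ii)$ and Strichartz, $S_I(u)<\infty$ and $e^{-it\Delta}u(t)$ converges in $\Hh$ at both ends of $I$. If an endpoint were finite, $(i)$ would extend $u$ beyond it.
\end{proof}

\section{Reduction to the short-time estimate}\label{S:reduction}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{short}]
By \eqref{X1} and Theorem~\ref{local}$(iii)$, it is enough to show that $S_{[t_-,t_+]}(u)\leq\exp(E^C)$ for every compact $[t_-,t_+]\subset I$.

The free waves $u_\pm(t):=e^{i(t-t_\pm)\Delta}u(t_\pm)$ satisfy $\norm{u_\pm}_{X(\R)}\lesssim E$. We can therefore split $[t_-,t_+]$ into $O(E^q)$ intervals, on each of which both waves have $X$-norm at most $\eta$. Fix one of these intervals. After a time translation and a rescaling, it is $[-1,1]$.

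Take $\delta$ from Proposition~\ref{short} and set $\Lambda:=\exp(E^2/\delta)$. Let $T\in[0,1]$. Since $\delta\log\Lambda=E^2$, \eqref{fubini} provides $N\in[1,\Lambda]$ with $m_N(T)\leq\delta$. As $[T-\delta N^{-2},T]\subset[-1,1]$, Proposition~\ref{short} applies and gives
$$S_{[T-\delta^2\Lambda^{-2},\,T]}(u)\lesssim_E1.$$
Covering $[0,1]$ by such intervals, we obtain $S_{[0,1]}(u)\lesssim_E\delta^{-2}\Lambda^2$. The same argument for the solution $\overline{u(-t)}$, with $\overline{u_+(-t)}$ in place of $u_-$, gives the same bound for $S_{[-1,0]}(u)$. Summing over the $O(E^q)$ intervals,
\[S_{[t_-,t_+]}(u)\lesssim_E\delta^{-2}\Lambda^2=E^{2C_0}\exp(2E^{2+C_0}).\qedhere\]
\end{proof}

\section{The short-time estimate}\label{S:short}

\begin{proof}[Proof of Proposition \ref{short}, assuming Proposition \ref{morawetz}]
Translate and rescale so that $T=0$, $N=1$, and $J=[-\delta,0]$. Put $\eps:=\delta^{1/(18d)}$. No implicit constant below depends on $C_0$, so taking $C_0$ large makes any quantity that is $\lesssim_E$ a fixed positive power of $\eps$ as small as we wish. In particular we may assume $\eps\leq\frac14$.

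Let $w$ be as in Proposition~\ref{morawetz}. By Sobolev embedding and Bernstein,
\begin{equation}\label{w}
\norm{w(t)}_b+\norm{\nabla w(t)}_b\lesssim E\qquad(r_1\leq b\leq\infty).
\end{equation}
Set $h(t):=\norm{u(t)-w(t)}_{r_1}^{p+1}\lesssim_E\norm{u(t)-w(t)}_{r_1}$. Proposition~\ref{morawetz} and H\"older give $\int_Jh\,dt\lesssim_E\eps^3\delta$, and hence $\int_Jh\,dt\leq\eps^2\delta$.

\smallskip
\emph{Choice of $\tau$.} Let $\tau$ minimize $t\mapsto\int_{-\delta}^t(h(s)-\eps)\,ds$ over $[-\delta,-\eps\delta]$. Comparison with earlier times shows that
\begin{equation}\label{sun}
\int_t^\tau h(s)\,ds\leq\eps(\tau-t)\quad\text{for all }t\in[-\delta,\tau].
\end{equation}
Comparison with the right endpoint shows that $\eps(-\eps\delta-\tau)\leq\int_Jh\,dt\leq\eps^2\delta$. Thus
\begin{equation}\label{tau}
-2\eps\delta\leq\tau\leq-\eps\delta\leq-\delta^2.
\end{equation}
By the Duhamel formula,
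\begin{equation}\label{split}
e^{i(t-\tau)\Delta}u(\tau)=e^{i(t-t_-)\Delta}u(t_-)-iz_1(t)-iz_2(t),
\end{equation}
where
$$z_1(t):=\int_{t_-}^{-\delta}e^{i(t-s)\Delta}F(u(s))\,ds,\qquad z_2(t):=\int_{-\delta}^{\tau}e^{i(t-s)\Delta}F(u(s))\,ds.$$
Each of $iz_1,iz_2$ is a difference of two free waves of the form $e^{i(t-s)\Delta}u(s)$. So \eqref{E} and Strichartz imply
\begin{equation}\label{z}
\sup_t\norm{z_n(t)}_{r_1}+S_\R(z_n)\lesssim_E1\qquad(n=1,2).
\end{equation}

\smallskip
\emph{The distant past.} If $t\in[\tau,0]$, then $t\geq-\delta/2$, and \eqref{dispersive} and \eqref{F} give
$$\norm{z_1(t)}_{r_3}\lesssim_E\int_{-\infty}^{-\delta}(t-s)^{-3/2}\,ds\lesssim\delta^{-1/2}.$$
By \eqref{X2}, \eqref{z}, and \eqref{tau},
\begin{equation}\label{z1}
\norm{z_1}_{X([\tau,0])}^q\lesssim_E|\tau|\,\delta^{-1}\leq2\eps.
\end{equation}

\smallskip
\emph{The recent past.} Write $F(u)=F_1+F_2$, where $F_1:=F(u)1_{\{|w|\leq|u-w|\}}$. Then $|F_1|\lesssim|u-w|^{p+1}$ and $|F_2|\lesssim|w|^{p+1}$. By \eqref{F}, \eqref{w}, and $(p+1)r_1'\geq r_1$, we have $\norm{F_1(s)}_{r_3'}\lesssim h(s)$ and $\norm{F_2(s)}_{r_1'}\lesssim_E1$. Apply \eqref{heat} to $F_1$ with $k=3$ and to $F_2$ with $k=1$. For $t\geq\tau$ and $\sigma>0$, this gives
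\begin{equation}\label{recent}
\sigma^{\frac{d-1}4}\norm{e^{\sigma\Delta}z_2(t)}_\infty\lesssim_E\int_{-\delta}^\tau\frac{\sigma^{1/2}\,h(s)}{(\sigma+\tau-s)^{3/2}}\,ds+\int_{-\delta}^\tau\frac{ds}{(\tau-s)^{1/2}}.
\end{equation}
The weight $\sigma^{1/2}(\sigma+\tau-s)^{-3/2}$ is increasing on $(-\infty,\tau]$ and has integral $2$ there. Its superlevel sets are intervals ending at $\tau$, so by \eqref{sun} the first integral is at most $2\eps$. The second is at most $2\delta^{1/2}\leq2\eps$. Thus $\norm{z_2(t)}_B\lesssim_E\eps$, and Lemma~\ref{refined} gives $\norm{z_2(t)}_{r_1}\lesssim_E\eps^{1/d}$. By \eqref{X1} and \eqref{z},
\begin{equation}\label{z2}
\norm{z_2}_{X([\tau,0])}^q\lesssim_E\eps^{\frac2{d-1}}.
\end{equation}

For $C_0$ large, \eqref{split}, \eqref{z1}, and \eqref{z2} show that $\norm{e^{i(t-\tau)\Delta}u(\tau)}_{X([\tau,0])}\leq2\eta$. Theorem~\ref{local}$(i)$ then gives $\norm{u}_{\dot S^{1/2}([\tau,0])}\lesssim E$. Since $[-\delta^2,0]\subset[\tau,0]$, the proposition follows.
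\end{proof}

\section{The interaction Morawetz inequality}\label{S:morawetz}

It remains to prove Proposition~\ref{morawetz}. We first carry out the computation of \cite{CKSTT, CKSTT2, TVZ} for a smooth function $v$. Set $\rho:=|v|^2$ and $j:=\im(\bar v\nabla v)$, and define
$$\phi(x):=\int\frac{x-y}{|x-y|}\,\rho(y)\,dy,\qquad\psi(y):=\int\frac{x-y}{|x-y|}\cdot j(x)\,dx,$$
$$M:=\int\phi\cdot j\,dx=\int\psi\rho\,dy,\qquad Lf:=2\phi\cdot\nabla f+(\dv\phi+2i\psi)f.$$
Then $\dv\phi=(d-1)|x|^{-1}*\rho\geq0$, and
\begin{equation}\label{weights}
\norm{\phi}_\infty\leq\norm{v}_2^2,\qquad\norm{\nabla\phi}_\infty+\norm{\psi}_\infty\lesssim\norm{v}_{\Hh}^2.
\end{equation}
To see the second estimate, recall Hardy's inequality $\norm{|x|^{-s}f}_2\lesssim\norm{f}_{\dot H_x^s}$ for $s=\frac12,1$. The case $s=\frac12$ bounds $\nabla\phi$. The case $s=1$ shows that multiplication by $\frac{x-y}{|x-y|}$ is bounded on $\dot H_x^1$, hence by interpolation on $\Hh$. Pairing with $\nabla v\in\dot H_x^{-1/2}$ then bounds $\psi$.

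\begin{lemma}\label{identity}
Suppose that $v\in C^1(J;H_x^n)$ for every $n$ and $(i\partial_t+\Delta)v=G$. Then for some $c=c(d)>0$,
\begin{equation}\label{monotone}
\frac{dM}{dt}\geq c\,\norm{\rho}_{\dot H_x^{(3-d)/2}}^2+\re\int\bar G\,Lv\,dx.
\end{equation}
Moreover, at each time,
\begin{equation}\label{coercive}
\norm{v}_B^6\lesssim\norm{v}_2^2\,\norm{\rho}_{\dot H_x^{(3-d)/2}}^2.
\end{equation}
\end{lemma}

\begin{proof}
With repeated indices summed, the equation gives
\begin{align*}
\partial_t\rho&=-2\dv j-2\im(\bar Gv),\\
\partial_tj_k&=\tfrac12\partial_k\Delta\rho-2\partial_\ell\re(\partial_k\bar v\,\partial_\ell v)+2\re(\bar G\,\partial_kv)-\partial_k\re(\bar Gv).
\end{align*}
Insert these into $\frac{dM}{dt}=\int\phi\cdot\partial_tj+\int\psi\,\partial_t\rho$ and integrate by parts. Writing $a_{k\ell}(x)=\partial_k\partial_\ell|x|$, we find
\begin{align*}
\frac{dM}{dt}={}&\frac{d-1}2\int(|x|^{-1}*\rho)(-\Delta\rho)\,dx+\re\int\bar G\,Lv\,dx\\
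&+2\iint a_{k\ell}(x-y)\big[\rho(y)\re(\partial_k\bar v\,\partial_\ell v)(x)-j_k(x)j_\ell(y)\big]\,dx\,dy.
\end{align*}
The Fourier transform of $|x|^{-1}$ is a positive multiple of $|\xi|^{1-d}$, so the first term equals $c\int|\xi|^{3-d}|\wh\rho|^2\,d\xi$. The matrix $a_{k\ell}(x-y)$ is positive semidefinite and defines a seminorm $|\cdot|_a$ on $\C^d$. Since $|j|_a\leq|v||\nabla v|_a$, Cauchy--Schwarz gives
$$a_{k\ell}(x-y)j_k(x)j_\ell(y)\leq\tfrac12\rho(y)|\nabla v(x)|_a^2+\tfrac12\rho(x)|\nabla v(y)|_a^2.$$
By symmetry in $x$ and $y$, the double integral is nonnegative. This proves \eqref{monotone}.

For \eqref{coercive}, Jensen's inequality gives $|e^{\sigma\Delta}v|^2\leq e^{\sigma\Delta}\rho$. The heat kernel has norm $O(\sigma^{-\frac d2})$ in $L_x^\infty$ and $O(\sigma^{\frac34-\frac d2})$ in $\dot H_x^{(d-3)/2}$. Using the first bound once and the second twice,
\[|e^{\sigma\Delta}v|^6\leq(e^{\sigma\Delta}\rho)^3\lesssim\sigma^{-\frac{3(d-1)}2}\norm{\rho}_1\norm{\rho}_{\dot H_x^{(3-d)/2}}^2.\qedhere\]
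\end{proof}

\begin{proof}[Proof of Proposition \ref{morawetz}]
All spacetime norms are over $J\times\R^d$, where $J=[-\delta,0]$. We apply Lemma~\ref{identity} to a mollification of $u-w$. For $K\geq1$, let
$$U:=P_{\leq K}u,\qquad v:=U-w,\qquad G:=P_{\leq K}F(u),\qquad R:=G-F(U).$$
Then $(i\partial_t+\Delta)v=G$, $\norm{v(0)}_2^2\leq\delta$, and $\norm{v(t)}_{\Hh}\leq2E$. Since $F(u)\in C(J;L_x^{r_3'})$, Bernstein shows that $G\in C(J;H_x^n)$ for every $n$. As $\wh v(0)$ has compact support, $v$ has the regularity required in Lemma~\ref{identity}.

\smallskip
\emph{The two errors.} If $A$ denotes either the identity or $L$, then
\begin{equation}\label{three}
\bar G\,Av=\overline{F(U)}\,AU-\bar G\,Aw+\bar R\,AU.
\end{equation}
For the error caused by removing the low frequencies, H\"older, \eqref{F}, and \eqref{w} give
\begin{equation}\label{error1}
\int_J\int|G|\big(|w|+|\nabla w|\big)\,dx\,dt\lesssim\int_J\norm{F(u)}_{r_3'}\big(\norm{w}_{r_3}+\norm{\nabla w}_{r_3}\big)\,dt\lesssim_E\delta.
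\end{equation}
The mollification error vanishes in the limit, as in the commutator argument of \cite{CET}. Indeed, Theorem~\ref{local}$(ii)$ shows that $\half F(u)\in L_t^2L_x^{r_2'}$ and $u,\half u\in L_t^2L_x^{r_2}$. So by \eqref{F}, \eqref{bernstein}, and dominated convergence, as $K\to\infty$ we have
$$\norm{R}_{L_t^2L_x^{r_2'}}\lesssim_E\norm{P_{>K}F(u)}_{L_t^2L_x^{r_2'}}+\norm{P_{>K}u}_{L_t^2L_x^{r_2}}=o(K^{-1/2}),$$
while $U$ and $\nabla U$ are $O(K^{1/2})$ in $L_t^2L_x^{r_2}$. For all sufficiently large $K$ (depending on $u$ and $\delta$), therefore,
\begin{equation}\label{error2}
\int_J\int|R|\big(|U|+|\nabla U|\big)\,dx\,dt\leq\delta.
\end{equation}

\smallskip
\emph{The mass of $v$.} We have $\frac d{dt}\norm{v}_2^2=-2\im\int\bar Gv\,dx$, and $\overline{F(U)}U$ is real. Hence \eqref{three}--\eqref{error2} yield
\begin{equation}\label{mass}
\sup_{t\in J}\norm{v(t)}_2^2\lesssim_E\delta.
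\end{equation}
By \eqref{weights}, it follows that $|M|\leq\norm{\psi}_\infty\norm{v}_2^2\lesssim_E\delta$ and that $|Lf|\lesssim_E|f|+|\nabla f|$ pointwise.

\smallskip
\emph{The Morawetz bound.} When $A=L$, the main term in \eqref{three} has a good sign:
\begin{align*}
\re\int\overline{F(U)}\,LU\,dx&=\int\Big(\tfrac2{p+2}\,\phi\cdot\nabla|U|^{p+2}+(\dv\phi)|U|^{p+2}\Big)dx\\
&=\tfrac p{p+2}\int(\dv\phi)|U|^{p+2}\,dx\geq0.
\end{align*}
The integration by parts is valid because $U\in W_x^{1,p+2}$ and $\phi\in W_x^{1,\infty}$. Integrating \eqref{monotone} over $J$ and using \eqref{three}--\eqref{error2} once more, we obtain
$$\int_J\norm{\rho}_{\dot H_x^{(3-d)/2}}^2\,dt\lesssim_E\delta.$$
Together with Lemma~\ref{refined}, \eqref{coercive}, and \eqref{mass}, this gives
$$\int_J\norm{v}_{r_1}^{6d}\,dt\lesssim_E\int_J\norm{v}_B^6\,dt\lesssim_E\delta^2.$$
Finally, $v(t)\to u(t)-w(t)$ in $L_x^{r_1}$ as $K\to\infty$. Fatou's lemma completes the proof of Proposition~\ref{morawetz}, and with it that of Theorem~\ref{main}.
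\end{proof}

\end{document}
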